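\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\btu}{\bigtriangleup}
\newcommand{\con}{\mathfrak c}
\newcommand{\cS}{\mathcal S}
\newcommand{\co}{{\rm co}}
\newcommand{\Ba}{{\rm Ba}}
\newcommand{\dd}{\,{\rm d}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{problem}[theo]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\title{On iterated limits of finitely supported probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define explicitly, in ZFC, a compact space $K$ on which the $w^*$-sequential closure of the finitely
supported probabilities contains all Radon probabilities and is reached in exactly two steps. This gives a
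short proof of a theorem that Avil\'es, Plebanek and Rodr\'{\i}guez obtained under the Continuum Hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

As usual, $\omega$ is the first infinite ordinal, $\con$ is the cardinality of the continuum, and an ordinal
is identified with the set of its predecessors.

For a compact Hausdorff space $K$, the set $P(K)$ of Radon probabilities on~$K$ will always carry the
weak$^*$ topology inherited from $C(K)^*$. Its finitely supported members form the convex hull
$\co\Delta_K$ of the Dirac measures. For $A\sub P(K)$, let $Seq^1(A)$ consist of the limits of convergent
sequences from~$A$. Repeating this operation, with unions at limit stages, produces the sets $Seq^\alpha(A)$.
Their union $Seq(A)\sub P(K)$ is the sequential closure of~$A$.

By a theorem of Niederreiter~\cite{nie}, the members of $Seq^1(\co\Delta_K)$ are exactly the measures having a
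\emph{uniformly distributed sequence}, that is, the limits of averages $\frac1n\sum_{i<n}\delta_{t_i}$ along a
sequence $\{t_i\}_{i\in\omega}$ in~$K$. On many spaces all Radon probabilities are of this kind
(see~\cite{mer}). The case relevant here is the cube~$2^\con$. It was settled by Fremlin \cite[491Q]{fre},
after earlier work of Losert~\cite{los} and of Frankiewicz and Plebanek~\cite{fra-ple}.

The main result of Avil\'es, Plebanek and Rodr\'{\i}guez \cite[Theorem~2.7]{APR} says that, under the
Continuum Hypothesis, some compact space $K$ satisfies
\begin{equation}\label{eq:APR}
	Seq^1(\co\Delta_K)\neq Seq(\co\Delta_K)=P(K).
\end{equation}
Their space is $0$-dimensional and has $Seq^3(\co\Delta_K)=P(K)$. It comes from a recursion of
length~$\omega_1$, designed so that all measures on~$K$ can be classified afterwards. Borodulin-Nadzieja and
Selim~\cite{bor-sel} found in ZFC spaces for which the sets $Seq^\alpha(\co\Delta_K)$ grow for arbitrarily
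many countable steps, but in their examples the sequential closure is a proper subset of~$P(K)$. We know of no
earlier ZFC example of~\eqref{eq:APR}.

In Section~\ref{sec:main} we obtain~\eqref{eq:APR} in ZFC, with $K$ $0$-dimensional and
$Seq^2(\co\Delta_K)=P(K)$ (Theorem~\ref{main}). The space is a closed subset of~$2^\con$ given by a single
formula, and no classification of measures is needed. The identity of~$K$ is a pointwise limit of continuous
maps $2^\con\to K$, so Fremlin's theorem applies to all measures on~$K$ at once. To keep the argument
self-contained we include a proof of that theorem.

Several ingredients are borrowed. From~\cite{APR} we take the idea of placing a measure at the limit of a
sequence of Cantor sets and defeating finitely supported approximations level by level. Destroying
separability by covering countable sets with open sets of small measure is familiar from Kunen's
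$L$-space~\cite{kun}; a ZFC version is in \cite[Section~3]{bor-zuc}. The way we code a family of sets by a
subset of a cube is close to Bell's spaces of centered families~\cite{bel}.

The interest of~\eqref{eq:APR} in~\cite{APR} lies in the comparison of the Baire $\sigma$-algebras
$\Ba(C_p(K))$ and $\Ba(C_w(K))$ of the pointwise and weak topologies of~$C(K)$. The consequence drawn there
now holds in ZFC as well (Corollary~\ref{cor}). The last section contains two questions.

\subsection*{Terminology}

The ordinal $\omega+1=\omega\cup\{\omega\}$ has the order topology, and $\lambda$ is the fair coin-tossing
measure on~$2^\omega$. The restriction of a function $z$ to an ordinal $\alpha$ is written $z|\alpha$. The
image of a measure $\nu$ under a map $r$ is written $r[\nu]$. For a finite set $s\sub\con$ we put
$$
	[s]:=\{z\in 2^\con:\ z(\alpha)=1\mbox{ for all }\alpha\in s\}.
$$
The functions $1_{[s]}$ span a dense subspace of $C(2^\con)$, so convergence in $P(2^\con)$ may be tested on
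the sets~$[s]$. We also use the standard fact that a finitely additive probability on the clopen subsets of a
compact $0$-dimensional space extends to a Radon probability.

\section{A compact space $K$ such that $Seq^1(\co\Delta_K)\neq Seq^2(\co\Delta_K)=P(K)$}\label{sec:main}

We begin with Fremlin's theorem, which takes two lemmas. Neither is new, and a reader who knows
\cite[491Q]{fre} can go directly to Theorem~\ref{main}. In both lemmas $Y$ is the cube of all functions
$y:2^\omega\to\{0,1\}$, with its product $\sigma$-algebra and its usual product measure~$\sigma$. The first
lemma is a form of Maharam's embedding theorem, proved by the classical method of sampling one coordinate at
a time.

\begin{lem}\label{sampling}
For every $\nu\in P(2^\con)$ there are measurable sets $E_\alpha\sub Y$, $\alpha<\con$, such that
\begin{equation}\label{eq:law}
	\sigma\Big(\bigcap_{\alpha\in s}E_\alpha\Big)=\nu([s])\quad\mbox{for every finite }s\sub\con.
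\end{equation}
\end{lem}

\begin{proof}
Split the coordinates of $Y$ into $\con$ countably infinite blocks and read each block as a binary expansion.
This gives independent random variables $u_\alpha$, $\alpha<\con$, uniformly distributed on~$[0,1]$. By the
Radon--Nikod\'ym theorem there are functions $p_\alpha:2^\alpha\to[0,1]$, measurable for the product
$\sigma$-algebra, such that
$$
	\nu([s\cup\{\alpha\}])=\int_{[s]}p_\alpha(z|\alpha)\dd\nu(z)\quad\mbox{for every finite }s\sub\alpha.
$$
Define recursively
$$
	G_\alpha:=(1_{E_\beta})_{\beta<\alpha}:Y\to2^\alpha,\qquad E_\alpha:=\{u_\alpha<p_\alpha\circ G_\alpha\}.
$$
Inductively, $E_\alpha$ lies in the $\sigma$-algebra generated by $\{u_\beta:\beta\le\alpha\}$, and so
$u_\alpha$ is independent of~$G_\alpha$.

We check~\eqref{eq:law} by induction on $\max s$. If it holds for all finite $s\sub\alpha$, then $G_\alpha$ has
the same distribution under~$\sigma$ as $z|\alpha$ has under~$\nu$. Hence, for such~$s$ and
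$E:=\bigcap_{\beta\in s}E_\beta$, independence gives
\[
	\sigma(E\cap E_\alpha)=\int_E p_\alpha\circ G_\alpha\dd\sigma
	=\int_{[s]}p_\alpha(z|\alpha)\dd\nu(z)=\nu([s\cup\{\alpha\}]).\qedhere
\]
\end{proof}

\begin{lem}[Fremlin]\label{cube}
Every $\nu\in P(2^\con)$ is the limit of a sequence of finitely supported probabilities.
\end{lem}

\begin{proof}
Let $\sigma_n$ be the uniform probability on the finite set of those $y\in Y$ for which $y(t)$ depends only
on~$t|n$. A clopen set $C\sub Y$ is determined by finitely many coordinates~$t$, and
$\sigma_n(C)=\sigma(C)$ as soon as these have distinct restrictions to~$n$.

Take the sets $E_\alpha$ from Lemma~\ref{sampling}. For each $\alpha$, choose clopen sets $C_{\alpha,j}$ with
$\lim_j\sigma(E_\alpha\btu C_{\alpha,j})=0$. Then choose integers $N_{\alpha,0}<N_{\alpha,1}<\dots$ such that,
for $n\ge N_{\alpha,j}$, the measures $\sigma_n$ and $\sigma$ agree on the finite algebra generated by
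$C_{\alpha,0},\dots,C_{\alpha,j}$. Put $D_{\alpha,n}:=C_{\alpha,j}$ for $N_{\alpha,j}\le n<N_{\alpha,j+1}$, and
$D_{\alpha,n}:=\emptyset$ for $n<N_{\alpha,0}$. For every $i\in\omega$ we get
\begin{equation}\label{eq:slow}
	\lim_n\sigma_n(D_{\alpha,n}\btu C_{\alpha,i})=\lim_n\sigma(D_{\alpha,n}\btu C_{\alpha,i})
	=\sigma(E_\alpha\btu C_{\alpha,i}).
\end{equation}

Let $\nu_n$ be the image of $\sigma_n$ under $y\mapsto(1_{D_{\alpha,n}}(y))_{\alpha<\con}$. It is a finitely
supported probability on~$2^\con$. Fix a finite $s\sub\con$ and $i\in\omega$, and set
$C:=\bigcap_{\alpha\in s}C_{\alpha,i}$. For large $n$ we have $\sigma_n(C)=\sigma(C)$, and then
\begin{align*}
	\big|\nu_n([s])-\nu([s])\big|
	&\le\Big|\sigma_n\Big(\bigcap_{\alpha\in s}D_{\alpha,n}\Big)-\sigma_n(C)\Big|
	+\Big|\sigma(C)-\sigma\Big(\bigcap_{\alpha\in s}E_\alpha\Big)\Big|\\
	&\le\sum_{\alpha\in s}\big(\sigma_n(D_{\alpha,n}\btu C_{\alpha,i})+\sigma(E_\alpha\btu C_{\alpha,i})\big).
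\end{align*}
By~\eqref{eq:slow}, the last sum tends to $2\sum_{\alpha\in s}\sigma(E_\alpha\btu C_{\alpha,i})$ as
$n\to\infty$. Letting $i\to\infty$, we obtain $\lim_n\nu_n([s])=\nu([s])$.
\end{proof}

We can now give the example.

\begin{theo}\label{main}
There is a compact $0$-dimensional space $K$ such that
$$
	Seq^1(\co\Delta_K)\neq Seq^2(\co\Delta_K)=Seq(\co\Delta_K)=P(K).
$$
\end{theo}

\begin{proof}
{\sc I. The space.}
Let $\cS$ be the set of all sequences $F=\{F_n\}_{n\in\omega}$ of clopen subsets of~$2^\omega$ with
$F_0\supseteq F_1\supseteq\dots$. For $F\in\cS$ write $F_\omega:=\bigcap_{n\in\omega}F_n$. Put
$Z:=(\omega+1)\times2^\omega\times2^{\cS}$ and
$$
	K:=\big\{(n,x,y)\in Z:\ y(F)\le 1_{F_n}(x)\mbox{ for every }F\in\cS\big\}.
$$
Since $|\cS|=\con$ and $(\omega+1)\times2^\omega$ is a Cantor set, $Z$ is homeomorphic to~$2^\con$. A point
$(n,x,y)$ lies outside~$K$ exactly when there are $F\in\cS$ and $j\in\omega$ with $n\ge j$, $x\notin F_j$ and
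$y(F)=1$. This is an open condition, so $K$ is compact and $0$-dimensional.

\smallskip
{\sc II. Claim.} {\em Every $\nu\in P(K)$ lies in $Seq^2(\co\Delta_K)$.}

For $m\in\omega$ define $r_m:Z\to K$ by
$$
	r_m(n,x,y):=(l,x,y'),\quad\mbox{where }l:=\min\{n,m\}\mbox{ and }y'(F):=y(F)\cdot1_{F_l}(x).
$$
This map is continuous, because $l$ is a locally constant function of~$n$ with values in~$\omega$ and the sets
$F_l$ are clopen. If $(n,x,y)\in K$, then $y'=y$, since $F_n\sub F_l$. Therefore $\lim_m r_m(z)=z$ for every
$z\in K$.

Regard $\nu$ as a measure on~$Z$. By Lemma~\ref{cube} it is the limit of a sequence
$\{\nu_k\}_{k\in\omega}$ in $\co\Delta_Z$. The measures $r_m[\nu_k]$ belong to $\co\Delta_K$, and
$\lim_k r_m[\nu_k]=r_m[\nu]$ by the continuity of~$r_m$. Finally $\lim_m r_m[\nu]=\nu$, since for $f\in C(K)$
dominated convergence yields $\int_K f\circ r_m\dd\nu\to\int_K f\dd\nu$.

\smallskip
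{\sc III. The measure $\mu$.}
Define $h:2^\omega\to K$ by $h(x):=(\omega,x,(1_{F_\omega}(x))_{F\in\cS})$. Each coordinate of $h$ is Borel,
and a clopen set $C\sub K$ is determined by finitely many coordinates, so $h^{-1}(C)$ is Borel. Hence there is
$\mu\in P(K)$ with $\mu(C)=\lambda(h^{-1}(C))$ for all clopen $C\sub K$. For $k\in\omega$ and $F\in\cS$, the
clopen sets
$$
	L_k:=\{(n,x,y)\in K:\ n<k\},\qquad V_F:=\{(n,x,y)\in K:\ y(F)=1\}
$$
satisfy $\mu(L_k)=0$ and $\mu(V_F)=\lambda(F_\omega)$.

\smallskip
{\sc IV. Claim.} {\em No sequence in $\co\Delta_K$ converges to~$\mu$.}

Suppose that $\{\theta_k\}_{k\in\omega}$ is such a sequence. Each $L_k$ is clopen and $\mu$-null, so after
passing to a subsequence we have $\theta_k(L_k)\le1/4$ for all~$k$. Choose a clopen set $U_k\sub2^\omega$ with
$\lambda(U_k)\le2^{-k-2}$ which contains the second coordinates of the finitely many atoms of~$\theta_k$.
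Define $F\in\cS$ by
$$
	F_n:=2^\omega\sm\bigcup_{k\le n}U_k,\qquad n\in\omega.
$$
Then $\mu(V_F)=\lambda(F_\omega)\ge1/2$. On the other hand, let $(n,x,y)$ be an atom of $\theta_k$ with
$k\le n\le\omega$. Then $x\in U_k$, so $x\notin F_n$, and the definition of~$K$ forces $y(F)=0$. Thus
$\theta_k(V_F)\le\theta_k(L_k)\le1/4$ for every~$k$. As $V_F$ is clopen, this contradicts
$\lim_k\theta_k=\mu$.
\end{proof}

\begin{cor}\label{cor}
There is a compact space $K$ with $\Ba(C_p(K))=\Ba(C_w(K))$ which carries a Radon probability having no
uniformly distributed sequence.
\end{cor}

\begin{proof}
Take $K$ and $\mu$ as above. By Claim~IV, $\mu$ has no uniformly distributed sequence. According to
Edgar~\cite{edg}, the Dirac measures generate $\Ba(C_p(K))$ and the Radon probabilities generate
$\Ba(C_w(K))$, when measures are viewed as functions on~$C(K)$. Measurability survives pointwise limits of
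sequences, so Claim~II shows that the two $\sigma$-algebras coincide.
\end{proof}

\begin{remark}
The inequality in the definition of $K$ is what shortens the proof. In~\cite{APR} the $n$-th level of the
space is just a copy of~$2^\omega$, and the limit level must be kept small so that its measures can be
approximated. Here a coordinate $y(F)$ is always allowed to be~$0$. As a result each finite level is a retract
of a cube and contains a copy of the entire limit level. We may therefore use all $F\in\cS$ simultaneously,
and there is nothing to enumerate.
\end{remark}

\section{Some open problems}

Problem~4.4 of~\cite{APR} asks whether two steps suffice for the particular space built there.
Theorem~\ref{main} provides a space for which they do, but it says nothing about that one. In view
of~\cite{bor-sel}, one may also ask about larger numbers of steps.

\begin{problem}
For which ordinals $2\le\alpha<\omega_1$ is there a compact space $K$ with
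$Seq^\alpha(\co\Delta_K)\neq Seq^{\alpha+1}(\co\Delta_K)=P(K)$?
\end{problem}

Our space contains copies of $2^\con$, obtained by fixing $n$ and~$x$. Hence it carries measures $\nu$ for
which $L^1(\nu)$ is not separable.

\begin{problem}
Is there, in ZFC, a compact space $K$ satisfying~\eqref{eq:APR} such that $L^1(\nu)$ is separable for every
$\nu\in P(K)$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{APR} A.~Avil\'es, G.~Plebanek and J.~Rodr\'{\i}guez,
\emph{On Baire measurability in spaces of continuous functions},
J. Math. Anal. Appl. \textbf{398} (2013), 230--238. Numbering as in arXiv:1208.2207.

\bibitem{bel} M.~Bell, \emph{Generalized dyadic spaces}, Fund. Math. \textbf{125} (1985), 47--58.

\bibitem{bor-sel} P.~Borodulin-Nadzieja and O.~Selim,
\emph{Sequential closure in the space of measures}, arXiv:1203.4270.

\bibitem{bor-zuc} P.~Borodulin-Nadzieja and T.~\.Zuchowski,
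\emph{On non-separable growths of $\omega$ supporting measures}, arXiv:1604.03568.

\bibitem{edg} G.A.~Edgar, \emph{Measurability in a Banach space},
Indiana Univ. Math. J. \textbf{26} (1977), 663--677.

\bibitem{fra-ple} R.~Frankiewicz and G.~Plebanek,
\emph{On asymptotic density and uniformly distributed sequences}, Studia Math. \textbf{119} (1996), 17--26.

\bibitem{fre} D.H.~Fremlin, \emph{Measure theory. Vol.~4: Topological measure spaces},
Torres Fremlin, Colchester, 2006.

\bibitem{kun} K.~Kunen, \emph{A compact L-space under CH}, Topology Appl. \textbf{12} (1981), 283--287.

\bibitem{los} V.~Losert,
\emph{On the existence of uniformly distributed sequences in compact topological spaces.~I},
Trans. Amer. Math. Soc. \textbf{246} (1978), 463--471.

\bibitem{mer} S.~Mercourakis,
\emph{Some remarks on countably determined measures and uniform distribution of sequences},
Monatsh. Math. \textbf{121} (1996), 79--111.

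\bibitem{nie} H.~Niederreiter,
\emph{On the existence of uniformly distributed sequences in compact spaces},
Compositio Math. \textbf{25} (1972), 93--99.

\end{thebibliography}
\end{document}
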